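\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\hy}[1]{\mathbf{#1}}
\newcommand{\ev}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Root}{root}

\title{Shuffle products on hypergraph polytopes via height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Curien, Delcroix-Oger and Obradovi\'c that the shuffle product of a strict associative clan of hypergraph polytopes is polydendriform and associative, for every value of the parameter $q$. We evaluate faces on height functions, which turns the shuffle product into a product of scalars. The same computation handles semi-strict clans at $q=-1$. There the equations require an additional condition, which we show to be necessary and sufficient, and which holds for simplices, hypercubes and erosohedra.
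\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The faces of associahedra and of permutohedra carry associative shuffle products. Loday and Ronco \cite{LR} in the first case, and Burgunder and Ronco \cite{BR} in the second, studied the splitting of this product into three operations forming a tridendriform algebra. Ronco \cite{R} extended the product to suitable families of graph associahedra.

Curien, Delcroix-Oger and Obradovi\'c \cite{CDO1} placed these constructions in the setting of hypergraph polytopes, or nestohedra \cite{DP,P}. Their product has any number of arguments and depends on a parameter $q$. Their main theorem states that, in a \emph{strict associative clan}, it satisfies a \emph{polydendriform equation}, from which associativity and the tridendriform equations follow.

Two proofs appear in \cite{CDO1}.\footnote{Section numbers, terminology and comments refer to the arXiv text of \cite{CDO1}, in which the weaker framework is called semi-strict.} The first (\S4.3 there) is an induction with two cases, which compares the decompositions into connected components of three related families of hypergraphs. The second is sketched in \S4.4 there. It defines a restriction operation on faces, expresses the product by a closed formula in terms of restrictions, and appeals to the transitivity of restriction; for general $q$, the exponents of $q$ must be matched as well. The sequel \cite{CDO2} also argues with restrictions, but it treats $q=-1$ under a hypothesis, anti-strictness, that is incomparable with strictness.

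The proof given here rests on one identity. To a face $C$ and an integer-valued function $f$ on the vertices of the hypergraph we attach a scalar $\ev Cf$, and we show that
\[
\ev{\ast(C_1,\dots,C_k)}{f}=\ev{C_1}{f}\cdots\ev{C_k}{f}.
\]
The verification involves a single product, and a single summand of its recursive definition. Associativity is then inherited from the ground field, and the polydendriform equation is obtained by sorting terms according to their roots. Among earlier proofs, the second one of \cite{CDO1} is the closest. Since we restrict functions instead of faces, we need neither its restriction operation, nor transitivity, nor the closed formula and its exponents. No result of \cite{CDO1} is assumed.

The underlying idea is that of a polynomial realization. Novelli and Thibon \cite{NT} realized the tridendriform algebras of packed words and of planar trees by sums of words, and our evaluation is a $q$-weighted version of their construction for arbitrary hypergraphs. The functions on which a face has a non-zero value are the positive lattice points of its relatively open normal cone; see \cite{P,PRW} for these cones, and \cite{G} for related enumerators. Barnard and McConville \cite{BM} compare Ronco's algebras with subalgebras of the Malvenuto--Reutenauer algebra in a similar spirit.

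Our method also applies to the extension of the theorem to \emph{semi-strict} clans at $q=-1$ \cite[\S4.5]{CDO1}. As stated there, this extension admits a counterexample (Example~\ref{counter}). We determine exactly when it holds, and we recover it for the families for which it was designed.

In \S\ref{prologue}, we present the idea on permutohedra, and in \S\ref{polytopes} we fix the notation for hypergraphs. The product is defined in \S\ref{teams}, the main theorem is proved in \S\ref{heights} and \S\ref{main}, and semi-strict clans are the subject of \S\ref{semi}.

\section{Prologue}\label{prologue}

A word of positive integers is \emph{packed} if its set of letters is $\{1,\dots,k\}$ for some $k$. Every word $f$ becomes a packed word $\mathtt{std}(f)$ after an increasing renaming of its letters. Packed words index the faces of permutohedra, and a typical shuffle product is
\[
(1,2)\ast(1)=(2,3,1)+q\,(1,2,1)+(1,3,2)+q\,(1,2,2)+(1,2,3).
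\]
The five terms list the possible positions of a number $f_3$ relative to two numbers $f_1<f_2$.

For a packed word $u$ with $k$ distinct letters, put $\ev uf=q^k$ if $\mathtt{std}(f)=u$, and $\ev uf=0$ otherwise. On $f=(f_1,f_2,f_3)$, the sum above has value $q^3$ if $f_1<f_2$, and $0$ if not. In both cases this value is
\[
\ev{(1,2)}{(f_1,f_2)}\;\ev{(1)}{(f_3)}.
\]
For $q=1$, this is the product rule of \cite{NT}. Observe that $\mathtt{std}(f)$ can be found by recording where $f$ is maximal, deleting these positions, and starting again. This procedure makes sense on any hypergraph.

\section{Hypergraph polytopes}\label{polytopes}

We use the language of \cite{DP,COI}. A \emph{hypergraph} $\hy H$ on a finite set $H$ is a set of non-empty subsets of $H$, the hyperedges, which includes all singletons. For $X\subseteq H$, the hyperedges contained in $X$ form a hypergraph $\hy H_X$ on $X$. For any set $X$, we put $\hy H\backslash X=\hy H_{H\backslash X}$.

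We call $\hy H$ \emph{connected} if $H$ is non-empty and cannot be split into two non-empty parts with each hyperedge inside one of them. A subset $X$ is connected in $\hy H$ if $\hy H_X$ is connected. The maximal connected subsets, or \emph{components}, partition $H$; we identify them with the hypergraphs that they induce. We write $\hy H,X\leadsto\hy H_1,\dots,\hy H_n$ when the $\hy H_i$ are the components of $\hy H\backslash X$.

A \emph{construct} of a connected hypergraph $\hy H$ is a non-planar rooted tree
\[
C=X(C_1,\dots,C_n),
\]
where $\emptyset\neq X\subseteq H$, where $\hy H,X\leadsto\hy H_1,\dots,\hy H_n$, and where each $C_i$ is a construct of $\hy H_i$. The recursion stops when $X=H$, that is, when $n=0$. We write $C:\hy H$ and $\Root(C)=X$. Constructs index the faces of the polytope associated with $\hy H$, but we shall only use their definition.

We fix a field $\Bbbk$ and an element $q\in\Bbbk$. A \emph{linear construct} of $\hy H$ is a $\Bbbk$-linear combination of its constructs, and the notation $X(C_1,\dots,C_n)$ is extended multilinearly. In examples, $12$ abbreviates $\{1,2\}$.

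\begin{example}\label{families}
The constructs of a hypergraph depend only on its connected subsets. Besides the singletons, these are:
\begin{itemize}
\item for the \emph{permutohedron} $\hy P^X$, all non-empty subsets of $X$;
\item for the \emph{associahedron} $\hy K^X$, the intervals of the totally ordered set $X$;
\item for the \emph{simplex} $\hy S^X$, the set $X$ alone;
\item for the \emph{hypercube} $\hy C^X$, the initial segments of the totally ordered set $X$;
\item for the \emph{erosohedron} $\hy E^X$, the set $X$ and the non-empty sets $X\backslash\{x\}$.
\end{itemize}
\end{example}

\section{The shuffle product}

\subsection{Teams, clans and their products}\label{teams}

The notions of this subsection come from \cite{CDO1}. We leave out the ambient ``universe'' of hypergraphs, which plays no role in the proofs.

A \emph{preteam} $\tau=(\{\hy H_a\mid a\in A\},\hy H)$ consists of connected hypergraphs such that $H=\bigsqcup_{a\in A}H_a$. The $\hy H_a$ are its \emph{participants}, and $\hy H$ \emph{coordinates} it. For $X\subseteq H$, we call \emph{pieces} of $(\tau,X)$ the components of all the hypergraphs $\hy H_a\backslash X$. They partition $H\backslash X$.

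The preteam is a \emph{strict team} if, whenever $\emptyset\ne X\subseteq H$ and $\hy H,X\leadsto\hy H_1,\dots,\hy H_n$, each piece of $(\tau,X)$ lies in some $H_i$. The pieces lying in $H_i$ are then the participants of a preteam $\tau_i$ coordinated by $\hy H_i$. A \emph{strict clan} is a set $\Xi$ of strict teams which, together with $\tau$, contains all these $\tau_i$, for all $X$.

Let $a_0\in A$, and let $\tau'=(\{\hy H_{a}\mid a\in A'\},\hy H_{a_0})$ be a preteam, indexed so that $A\cap A'=\emptyset$. The \emph{grafting} of $\tau'$ to $\tau$ along $a_0$ is
\[
\tau''=(\{\hy H_a\mid a\in A''\},\hy H),\qquad A''=(A\backslash\{a_0\})\cup A'.
\]
A clan is \emph{associative} if it is closed under grafting.

A \emph{delegation} $\delta$ of \emph{support} $\tau\in\Xi$ is a family of constructs $C_a:\hy H_a$, for $a\in A$. Put $X_a=\Root(C_a)$ and, for $\emptyset\neq B\subseteq A$, put $X_B=\bigcup_{b\in B}X_b$. Deleting from this family the roots $X_b$ with $b\in B$ leaves one construct $C_K$ on each piece $K$ of $(\tau,X_B)$. If $\hy H,X_B\leadsto\hy H_1,\dots,\hy H_n$, then the $C_K$ with $K\subseteq H_i$ form a delegation $\delta_i^B$ of support $\tau_i$. The \emph{shuffle product} is defined by recursion on $|H|$:
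\begin{equation}\label{product}
\ast(\delta)=\sum_{\emptyset\neq B\subseteq A}q^{|B|-1}\ast_B(\delta),
\qquad
\ast_B(\delta)=X_B\bigl(\ast(\delta^B_1),\dots,\ast(\delta^B_n)\bigr).
\end{equation}
Both operations are extended multilinearly to delegations of linear constructs.

\subsection{Evaluating constructs on height functions}\label{heights}

A \emph{height function} on $H$ is a map $f:H\to\{1,2,\dots\}$. We denote by $\Top(f)$ the set where $f$ attains its maximum. For $C=X(C_1,\dots,C_n):\hy H$, we define
\begin{equation}\label{eval}
\ev Cf=\begin{cases}
q\,\prod_{i=1}^n\ev{C_i}{f}&\text{if }X=\Top(f),\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and we extend this linearly in $C$. Here and below, $f$ is tacitly restricted to the vertex set of the construct being evaluated.

\begin{lemma}\label{separation}
If $q\neq0$, a linear construct is determined by its values on height functions.
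\end{lemma}

\begin{proof}
For $U=Y(U_1,\dots,U_n):\hy H$ with $U_i:\hy H_i$, define $h_U$ recursively to be $|H|$ on $Y$ and $h_{U_i}$ on $H_i$. Then $\Top(h_U)=Y$. By \eqref{eval} and induction, $\ev C{h_U}$ is zero if $C\neq U$, and is a power of $q$ if $C=U$. So the value on $h_U$ determines the coefficient of $U$.
\end{proof}

\begin{proposition}\label{mult}
For every delegation $\delta=(C_a)_{a\in A}$ of a strict clan, and every height function $f$ on $H$,
\begin{equation}\label{key}
\ev{\ast(\delta)}{f}=\prod_{a\in A}\ev{C_a}{f}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|H|$. Let $B$ be the set of those $b\in A$ for which $H_b$ meets $\Top(f)$. In \eqref{product}, only the summand indexed by this $B$ can have root $\Top(f)$, so all the others have value $0$. For $b\in B$, we have $\Top(f|_{H_b})=H_b\cap\Top(f)$. If this set differs from $X_b$ for some $b\in B$, then $X_B\neq\Top(f)$ and $\ev{C_b}f=0$, so both sides of \eqref{key} vanish. Otherwise $X_B=\Top(f)$, and
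\begin{equation}\label{step}
\ev{\ast(\delta)}{f}
=q^{|B|}\prod_{i}\ev{\ast(\delta_i^B)}{f}
=q^{|B|}\prod_{K}\ev{C_K}{f}
=\prod_{a\in A}\ev{C_a}{f},
\end{equation}
where $K$ ranges over the pieces of $(\tau,X_B)$. The first equality is \eqref{eval} at the root $X_B$, the second is the induction hypothesis, and the third is \eqref{eval} at each of the $|B|$ roots $X_b$.
\end{proof}

Both sides of \eqref{key} are multilinear, so it also holds for delegations of linear constructs.

\begin{example}
In $\hy K^{123}$, the product of $2(1):\hy K^{12}$ and $3:\hy K^{3}$ is
\[
2(1,3)+q\,23(1)+3(2(1)).
\]
All three terms have value $0$ unless $f(1)<f(2)$. In that case exactly one of them contributes, according to whether $f(3)$ is less than, equal to or greater than $f(2)$, and its contribution is $q^3=\ev{2(1)}f\ev 3f$.
\end{example}

\subsection{The polydendriform equation}\label{main}

Let $\Xi$ be an associative clan, and let $\tau''$ be the grafting of $\tau'\in\Xi$ to $\tau\in\Xi$ along $a_0$. Let $\delta''=(C_a)_{a\in A''}$ be a delegation of support $\tau''$, and let $\delta'=(C_a)_{a\in A'}$, with support $\tau'$. For a linear construct $D$ of $\hy H_{a_0}$, we write $\delta[D]$ for the delegation of support $\tau$ that has $D$ at $a_0$ and $C_a$ at every other $a\in A$.

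\begin{theorem}[{\cite[\S4.3]{CDO1}}]\label{strict}
Let $\Xi$ be strict and associative, and let $q$ be arbitrary. For $\emptyset\neq B''\subseteq A''$, put $B'=B''\cap A'$ and $B=(B''\backslash A')\cup\{a_0\}$. Then the polydendriform equation
\begin{equation}\label{poly}
\ast_{B''}(\delta'')=\begin{cases}
\ast_{B''}(\delta[\ast(\delta')])&\text{if }B'=\emptyset,\\
\ast_{B}(\delta[\ast_{B'}(\delta')])&\text{if }B'\neq\emptyset
\end{cases}
\end{equation}
holds. These equations together imply the associativity equation
\begin{equation}\label{assoc}
\ast(\delta'')=\ast(\delta[\ast(\delta')]).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Sorting by roots.} Call $L(B'')$ and $R(B'')$ the two sides of \eqref{poly}. Expand the outer products in \eqref{assoc} by \eqref{product}. On the right, expand also $\ast(\delta')$ in the summands whose index contains $a_0$. As $(|B|-1)+(|B'|-1)=|B''|-1$, equation \eqref{assoc} becomes
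\[
\sum_{B''}q^{|B''|-1}L(B'')=\sum_{B''}q^{|B''|-1}R(B'').
\]
Thus \eqref{poly} implies \eqref{assoc}. The converse holds when $q\neq0$, because every construct in $L(B'')$ or $R(B'')$ has root $X_{B''}$, and these roots are distinct for distinct $B''$.

\emph{Evaluating.} The coefficients in \eqref{poly} are given by integer polynomials in $q$ that do not depend on $\Bbbk$. We may therefore take $q$ to be an indeterminate and $\Bbbk=\mathbb Q(q)$, and then it suffices to prove \eqref{assoc}. For every height function $f$, Proposition~\ref{mult}, applied to $\tau$, $\tau'$ and $\tau''$ in turn, gives
\begin{equation}\label{chain}
\ev{\ast(\delta[\ast(\delta')])}f
=\ev{\ast(\delta')}f\prod_{a\in A\backslash\{a_0\}}\ev{C_a}f
=\prod_{a\in A''}\ev{C_a}f
=\ev{\ast(\delta'')}f .
\end{equation}
Lemma~\ref{separation} concludes the proof.
\end{proof}

\begin{remark}
For teams with two ordered participants, $\ast_{\{1\}}$, $\ast_{\{2\}}$ and $\ast_{\{1,2\}}$ are the usual operations $\prec$, $\succ$ and $\cdot\,$. As explained in \cite{CDO1}, applying \eqref{poly} to the two bracketings of a team with three participants yields the seven $q$-tridendriform equations, one for each $B''$.
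\end{remark}

\subsection{Extending to semi-strict clans}\label{semi}

From now on, $q=-1$. A piece $K$ of $(\tau,X)$ is \emph{dissolved} if $|K|\geq2$ and every vertex of $K$ is by itself a component of $\hy H\backslash X$. This never happens for $X=\emptyset$, since $\hy H$ is connected. Following \cite{CDO1}, we call $\tau$ \emph{semi-strict} if, for all $X$, each piece either lies in a component of $\hy H\backslash X$ or is dissolved. To form the $\tau_i$ and the $\delta_i^B$, one first replaces each dissolved piece by its singletons, each with its unique construct. Clans, associative clans and products are then defined as before.

The next observation is from \cite{CDO1}; we include its proof.

\begin{lemma}\label{sum}
For a delegation $\delta$ of a semi-strict clan, the coefficients of $\ast(\delta)$ add up to $1$, and so do those of each $\ast_B(\delta)$.
\end{lemma}

\begin{proof}
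By induction the claim holds for each $\ast(\delta_i^B)$, hence for $\ast_B(\delta)$. It follows for $\ast(\delta)$, because $\sum_{\emptyset\neq B\subseteq A}(-1)^{|B|-1}=1$.
\end{proof}

The product forgets the construct carried by a dissolved piece, so the evaluation should forget it too. To this end we allow the height $0$. For $C:\hy H$ and $f:H\to\{0,1,2,\dots\}$, we set $\ev Cf=1$ if $f$ vanishes on all of $H$, and we use \eqref{eval} otherwise. We say that $f$ is \emph{$\tau$-admissible} if, for every integer $t\geq0$, it vanishes on all dissolved pieces of $(\tau,\{f>t\})$.

\begin{proposition}\label{mult2}
Equation \eqref{key} holds whenever the support $\tau$ of $\delta$ belongs to a semi-strict clan and $f$ is $\tau$-admissible.
\end{proposition}

\begin{proof}
We use induction on $|H|$. If $f=0$, the claim is Lemma~\ref{sum}. Otherwise, define $B$ as in the proof of Proposition~\ref{mult}. The function $f$ is non-zero on $H$ and on each $H_b$ with $b\in B$, so \eqref{eval} applies at the roots $X_B$ and $X_b$. Hence that proof remains valid, except for the middle equality of \eqref{step}, where $X_B=\Top(f)$. This equality needs two checks.

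First, $\Top(f)=\{f>\max f-1\}$, so $f$ vanishes on each dissolved piece $K$ of $(\tau,X_B)$. Such a piece contributes the factor $1$, whether it carries $C_K$ or is replaced by its singletons.

Second, the induction hypothesis requires $f|_{H_i}$ to be $\tau_i$-admissible. Fix $t\geq 0$ and put $X=\{f>t\}$. If $|H_i|=1$ or $X=\emptyset$, then $(\tau_i,X\cap H_i)$ has no dissolved piece. Otherwise all participants of $\tau_i$ are pieces of $(\tau,X_B)$, and $X\supseteq X_B$. So the pieces of $(\tau_i,X\cap H_i)$ are pieces of $(\tau,X)$, and the components of $\hy H_i\backslash X$ are components of $\hy H\backslash X$. A dissolved piece of $(\tau_i,X\cap H_i)$ is therefore a dissolved piece of $(\tau,X)$, and $f$ vanishes on it.
\end{proof}

\begin{theorem}\label{semistrict}
Let $\Xi$ be an associative semi-strict clan, let $q=-1$, and let $\tau,\tau',\tau''$ be as in \S\ref{main}. Equations \eqref{poly} and \eqref{assoc} hold for all $\delta''$ and $B''$ if and only if
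\begin{itemize}
\item[(D)] for all $X\subseteq H$, every dissolved piece of $(\tau',X\cap H_{a_0})$ is also dissolved as a piece of $(\tau'',X)$.
\end{itemize}
\end{theorem}

\begin{proof}
The sorting by roots in the proof of Theorem~\ref{strict} did not use strictness. Hence \eqref{assoc} is again equivalent to the family of equations \eqref{poly}.

Assume (D). Fix $U:\hy H$ and put $f=h_U-1$. As in Lemma~\ref{separation}, $\ev Cf$ is $\pm1$ for $C=U$ and $0$ for $C\neq U$. Indeed, the new clause of the evaluation only intervenes in that induction at one-vertex hypergraphs, which have a single construct. It thus suffices to show that both sides of \eqref{assoc} have the same value on $f$.

Suppose that $0<f(x)\leq t$, and consider the subtree of $U$ whose root contains $x$. Its vertex set is connected in $\hy H$, has $f(x)+1\geq2$ elements, and avoids $\{f>t\}$. So $\{x\}$ is not a component of $\hy H\backslash\{f>t\}$. It follows that $f$ is admissible for both $\tau$ and $\tau''$. By (D), its restriction to $H_{a_0}$ is then $\tau'$-admissible. Proposition~\ref{mult2} now gives \eqref{chain}, as required.

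Conversely, suppose that (D) fails for a set $X$ and a piece $K$. Then $X$ meets $H_{a_0}$ and, since $\tau''$ is semi-strict, $K$ lies in a component $H_i$ of $\hy H\backslash X$. Put $B''=\{a\in A''\mid H_a\cap X\neq\emptyset\}$, so that $B'\neq\emptyset$. Choose $\delta''$ with $X_b=X\cap H_b$ for all $b\in B''$, and let $C_K$ vary while the constructs on the other pieces stay fixed. Since $K$ is dissolved for $\tau'$, neither $\ast_{B'}(\delta')$ nor $R(B'')$ depends on $C_K$.

In $L(B'')$, add up the coefficients of the constructs whose subtree on $H_i$ has root $K$. By \eqref{product} and Lemma~\ref{sum}, the result is $1$ if $\Root(C_K)=K$, and $0$ if not. Both cases occur, because $|K|\geq2$. So $L(B'')$ depends on $C_K$, and \eqref{poly} fails for some $\delta''$.
\end{proof}

Condition (D) is not among the hypotheses of \cite[\S4.5]{CDO1}. It is used implicitly in the proof given there, where the partial maps sending pieces to components are asserted to compose. The following example shows that it is not automatic.

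\begin{example}\label{counter}
Let $\Xi$ consist of all preteams built from the simplex $\hy S^{123}$ and the complete graphs $\hy P^X$, for $\emptyset\neq X\subseteq\{1,2,3,4\}$. Those coordinated by a complete graph are strict. The others are semi-strict, since any non-empty deletion from $\hy S^{123}$ leaves only isolated vertices. Our list of hypergraphs is closed under taking components of restrictions, so $\Xi$ is an associative semi-strict clan. Take
\[
\tau'=(\{\hy P^{12},\hy P^{3}\},\hy S^{123}),\qquad
\tau=(\{\hy S^{123},\hy P^{4}\},\hy P^{1234}).
\]
Then (D) fails for $X=\{3\}$ and $K=\{1,2\}$. Explicitly, let $\delta''$ consist of the one-node constructs $12$, $3$ and $4$, and let $B''$ select $3$. The left-hand side of \eqref{poly} is
\[
3(12(4))+3(4(12))-3(124).
\]
On the other hand $\ast_{B'}(\delta')=3(1,2)$, so the right-hand side contains $3(1(2(4)))$ with coefficient $1$.
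\end{example}

\begin{example}
A team is \emph{anti-strict} \cite{CDO2} if every connected subset of $\hy H$ meets each $H_a$ in a set that is empty or connected in $\hy H_a$. If $\tau$ is anti-strict, then (D) holds. Indeed, a piece $K$ violating (D) would lie in a component $H_i$ of $\hy H\backslash X$. Then $H_i\cap H_{a_0}$ would be connected in $\hy H_{a_0}\backslash X$ and would contain $K$, so that $K$ would not be dissolved for $\tau'$.

By Example~\ref{families}, a team is anti-strict if it is coordinated by a simplex, or consists of hypercubes with the induced orders, or consists of erosohedra. So Theorem~\ref{semistrict} gives \eqref{poly} and \eqref{assoc} for the clans of simplices and of hypercubes of \cite{CDO1}.

For erosohedra, take the teams consisting of erosohedra only, together with the teams of erosohedra and simplices that are coordinated by a simplex. They form a semi-strict clan, because deleting one vertex from an erosohedron leaves a simplex, and deleting more leaves only isolated vertices. This clan is associative, because the two families overlap only on sets of at most two vertices, where they coincide. All its teams are anti-strict, so the equations hold for it as well.
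\end{example}

\section{Open questions}

The evaluation suggests two further problems.

\smallskip\noindent
$\bullet$ Anti-strict clans that are not semi-strict, such as the clan containing cyclohedra in \cite{CDO2}, are not covered here. Is there an evaluation for which \eqref{key} holds in that setting?

\smallskip\noindent
$\bullet$ In \cite{NT}, coproducts come from cutting the alphabet into a lower and an upper part. For which strict clans does cutting the set of heights define a coproduct compatible with the shuffle product?

\end{document}
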